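\documentclass[a4paper,11pt]{report}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{mainthm}{Main Theorem}
\newtheorem{prop}{Proposition}[chapter]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\FF}{\mathbb F}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\rk}{rk}

\title{The Minimal Dimension of a Hyperelliptic Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter{Introduction}

A \emph{hyperelliptic manifold} is the quotient of a complex torus by a non-trivial finite group $G$ acting freely and without translations. It is a compact flat K\"ahler manifold with holonomy group $G$. If its dimension is $n$, one calls $G$ \emph{hyperelliptic in dimension $n$}. These groups have been classified one dimension at a time. The classical theory of surfaces gives four of them for $n=2$. There are $17$ for $n=3$, by Uchida--Yoshihara \cite{UY}, Lange \cite{La} and Catanese--Demleitner \cite{CD}, and $79$ for $n=4$, by Demleitner \cite{De}.

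A group which occurs in one dimension occurs in all larger ones. A classification in all dimensions therefore amounts to computing the first of the following two numbers:
\begin{align*}
n(G)&:=\text{the least complex dimension of a hyperelliptic manifold with holonomy group }G,\\
d(G)&:=\text{the least real dimension of a compact flat manifold with holonomy group }G.
\end{align*}
We have $d(G)/2\le n(G)\le d(G)$, and both are finite by Auslander--Kuranishi \cite{AK}. Determining $d(G)$ is the first problem on Szczepa\'nski's list \cite{Sz}. The answers recorded there concern cyclic groups (Charlap and Hiller, see also \cite{To}), elementary Abelian, dihedral, semidihedral and quaternion groups \cite{HMSS}, and $\PSL_2(p)$ \cite{Pl}. Determining $n(G)$ is the closing problem of \cite{De}. A general answer is considered unlikely there, and the Abelian case is proposed instead.

Our first result determines $n(G)$ and $d(G)$ for \emph{every} finite group, up to bounded powers. Let $m(G)$ be the least degree of a faithful rational representation of $G$. For a non-Abelian simple group $S$, put $w(S):=2^k$ if $S$ is the alternating group $A_k$, and $w(S):=|S|$ otherwise. Let $W(G)$ be the maximum of $w(S)$ over the non-Abelian simple sections (quotients of subgroups) of $G$, with $W(G):=1$ if $G$ is solvable.

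\begin{mainthm}\label{main1}
There is an absolute constant $c>0$ such that every non-trivial finite group $G$ satisfies
\[\max\{m(G),\,W(G)^c\}\ \le\ d(G)\ \le\ 8\,m(G)^4\,W(G)^4 .\]
\end{mainthm}

Thus, up to a polynomial change of the dimension, the hyperelliptic groups are exactly the finite groups of rational matrices without large simple sections. For solvable groups, freeness of the action has only a polynomial cost. In contrast, $\PSL_N(q)$ has a faithful rational representation of degree less than $q^N$, while $\log n(\PSL_N(q))$ has the order of magnitude $N^2\log q$.

For Abelian groups we obtain exact formulas. Write $G=C_{q_1}\times\dots\times C_{q_l}$ with prime powers $q_j>1$, and let $\varphi$ be Euler's function. We set
\begin{gather*}
\Phi:=\sum_j\varphi(q_j),\qquad r_p:=\#\{j: p\mid q_j\},\qquad R_p:=\#\{j: p^2\mid q_j\},\qquad R:=\max\{1,\max_pR_p\},\\
s:=\#\{j:q_j=2\},\qquad s':=\#\{j:q_j=4\},\qquad o:=\#\{j:q_j\text{ is odd}\}.
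\end{gather*}

\begin{mainthm}\label{main2}
Every non-trivial finite Abelian group $G$ satisfies
\[d(G)=\Phi+\max\{0,\ R-s,\ R-o\}.\]
\end{mainthm}

In the complex case, let $R^-$ be defined like $R$, with $R_2$ replaced by $R_2-\min\{s,s'\}$. Put
\[h(x):=\frac{\Phi+s}2+\min_{t\in\ZZ,\ t\ge x/2}\Big(t-\min\Big\{s,\ t+\Big\lfloor\frac s2\Big\rfloor,\ \sum_{p\text{ odd}}\min\{2t,r_p\}\Big\}\Big).\]

\begin{mainthm}\label{main3}
Every non-trivial finite Abelian group $G$ satisfies $h(R^-)\le n(G)\le h(R)$. In particular,
\[n(G)=h(R),\]
unless both $C_2$ and $C_4$ are direct factors of $G$ and $R_2>\max\{2,R_3,R_5,\dots\}$.
\end{mainthm}

For instance, the two test cases proposed in \cite{De} have the answers
\[n(C_6^r)=\lceil 3r/2\rceil\qquad\text{and}\qquad n(C_3^{r-4}\times C_6^3)=r+1\quad(r\ge4).\]
Since $n(C_4^3)=5$, the formula also covers all Abelian groups in dimension at most $4$. We do not determine $n(G)$ exactly in the excepted case. The exception cannot be dropped: for $G=C_4^7\times C_2^{12}$ we have $h(R)=23$ but $n(G)\le22$.

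The text is organized as follows. Chapters~\ref{ch:groups} and~\ref{ch:tori} collect what we need about finite groups and about actions on tori. Chapter~\ref{ch:abelian} proves Main Theorems~\ref{main2} and~\ref{main3}. Its key point is that the $p$-th powers of order $p$ in an Abelian $p$-group have a short orbit on every torus built from a minimal generating set of characters. Chapters~\ref{ch:lower} and~\ref{ch:upper} prove the two inequalities of Main Theorem~\ref{main1}. Only these two chapters use the classification of finite simple groups. Chapter~\ref{ch:final} contains some open questions.

\chapter{Tools from Group Theory}\label{ch:groups}

We denote the symmetric group on $k$ letters by $\Sym(k)$. The following known results will be used.

\begin{itemize}
\item[(G1)] (Minkowski.) If $G\subset\GL_d(\QQ)$ is finite and $p^v$ divides $|G|$, then $v\le\sum_{j\ge0}\lfloor d/(p^j(p-1))\rfloor\le2d$.

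\item[(G2)] (Horn \cite{Ho}.) A finite family of vectors can be split into two linearly independent subfamilies if and only if every subfamily has at most twice as many members as its rank.

\item[(G3)] (Zsigmondy.) If $q\ge2$, $e\ge3$ and $(q,e)\ne(2,6)$, then $q$ has multiplicative order $e$ modulo some prime.

\item[(G4)] (\cite[\S31]{As}.) Let $F$ be the Fitting subgroup and $E$ the layer of a finite group. Then the centralizer of $FE$ is contained in $F$. The group $E/Z(E)$ is a product of non-Abelian simple groups, and $\Aut(E)$ acts faithfully on it.

\item[(G5)] Every finite simple group $S$ is generated by two elements \cite{AG}. Hence $|\Aut(S)|\le|S|^2$.

\item[(G6)] Let $S$ be a simple group of Lie type over $\FF_q$, and let $\ell$ be the rank of the ambient algebraic group. Then $|S|\le q^{4\ell^2}$. If $\ell\ge24$, then $\PSL_N(q)$ is a section of $S$ for $2\le N\le\ell/2$, as one sees from a Levi subgroup. With finitely many exceptions, the following statements hold as well.
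\begin{itemize}
\item Every non-trivial irreducible representation of $S$ in characteristic prime to $q$ has degree at least $(q-1)/2$ \cite{LS}.
\item Some prime divisor of $|S|$ divides neither $q$ nor the order of the Schur multiplier.
\end{itemize}
The last statement follows from the list of multipliers \cite[\S6.1]{GLS}. For $\PSL_2(q)$ and the Suzuki and Ree groups the generic multiplier has order at most $2$, and Burnside's $p^aq^b$-Theorem applies. For the other groups its prime divisors divide $q^2-1$, and (G3) applies.

\item[(G7)] Let $b\ge4$. Suppose either that $H=\Sym(3b)$, $q=1$ and $p=2b+1$ is prime, or that $H=\GL_{3b}(q)$ and $q$ has order $2b+1$ modulo the prime $p$. The Brauer tree of the principal $p$-block of $H$ is a line. Its first three vertices are the (unipotent) characters $\chi_0,\chi_1,\chi_2$ with partitions
\[(3b),\qquad(2b,b),\qquad(2b-1,b,1),\]
see \cite{JK} and \cite{FS}. The character of a partition $\lambda$ has degree $q^{\sum(j-1)\lambda_j}[3b]!/\prod[h]$. Here $h$ runs over the hook lengths, $[k]:=1+q+\dots+q^{k-1}$ and $[k]!:=[1]\cdots[k]$.

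Let $D_0,D_1,D_2$ be the simple modules on the first three edges. By Green \cite{Gr}, their projective covers are the first three terms of the minimal projective resolution of the trivial module $D_0$. Hence $D_2$ is the only simple $\overline\FF_pH$-module $D$ with $H^2(H,D)\ne0$. Its dimension is $\chi_2(1)-\chi_1(1)+1$.
\end{itemize}

\chapter{Prerequisites on Affine Actions on Tori}\label{ch:tori}

Let $L$ be a lattice and $V:=L\otimes\QQ$. By a \emph{torus} $T$ we mean $V_\RR/L$ without a preferred origin. All actions on tori are affine, and dimensions are real unless stated otherwise.

An action of a finite group $G$ on $T$ makes $V$ a representation of $G$. The lifts of the elements of $G$ to $V_\RR$ form an extension
\[0\to L\to\Gamma\to G\to1\]
with a class $\alpha\in H^2(G,L)$. An element $g$ has a fixed point if and only if it has a lift of finite order, that is, if and only if $\alpha$ vanishes on $\langle g\rangle$. Freeness can be tested on elements of prime order. By Bieberbach's theorems \cite{Ch}, $d(G)$ is the least dimension of a torus on which $G$ acts freely with $V$ faithful. To obtain $2n(G)$, we require in addition a $G$-invariant complex structure on $V_\RR$.

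A subrepresentation $V_0\subset V$ gives an equivariant map from $T$ onto a torus with representation $V/V_0$. If $G$ acts freely on $T$, then the stabilizer of a point of this quotient acts freely on the fibre over it, which is a torus of dimension $\dim V_0$.

\begin{lemma}\label{local}
Let $G=P\times P'$ be Abelian, where $P$ is the $p$-Sylow subgroup. If $G$ acts freely on $T$, then $P$ acts freely on the quotient torus with representation $V^{P'}$.
\end{lemma}

\begin{proof}
Let $C\subset P$ have order $p$. The group $H^2(C,L)$ does not change if $L$ is localized at $p$. After localizing, $L$ is the direct sum of $L^{P'}$ and the kernel of averaging over $P'$. The non-zero class $\alpha|_C$ is $P'$-invariant, so it lies in the cohomology of the first summand. This summand is the localized lattice of the quotient torus.
\end{proof}

The next lemma is known, see \cite{AB} and \cite{Ya}.

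\begin{lemma}\label{rank}
If $C_p^r$ acts freely on a torus of dimension $e$, then $r\le e$.
\end{lemma}

\begin{proof}
This is clear for $e=0$. Otherwise, consider a quotient torus with irreducible representation. If that representation is trivial, the group acts on a circle by rotations. If not, some element has exactly $p$ fixed points, and the group permutes them. In both cases some stabilizer has index at most $p$. Apply induction to its action on the fibre.
\end{proof}

\chapter{Abelian Groups}\label{ch:abelian}

\section{Structure Theory}

Let $P$ be a non-trivial Abelian $p$-group with invariants $q_1\ge\dots\ge q_r$, and let $\chi_1,\dots,\chi_r$ generate its character group.

\begin{lemma}\label{number}
The characters can be numbered so that $\chi_j$ has order $q_j$ modulo $\langle\chi_1,\dots,\chi_{j-1}\rangle$. There is then an element $g\in P$ such that $\chi_j(g)$ has order at least $q_j$ for all $j$.
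\end{lemma}

\begin{proof}
Some generator has order $q_1$. It spans a direct factor, and the first assertion follows by induction. Consequently, $\chi_j(g)$ can be multiplied by any $q_j$-th root of unity without changing $\chi_1(g),\dots,\chi_{j-1}(g)$. This allows us to adjust the values one after the other.
\end{proof}

We fix such a numbering. For each $j$, let $V_j$ be a finite-dimensional vector space over $\QQ(\chi_j)$, possibly zero, on which $P$ acts by $\chi_j$. Put $a_j:=\dim_\QQ V_j$.

Let $Z\subset P$ be an elementary Abelian subgroup consisting of $p$-th powers. We regard the restrictions $\chi_j|_Z$ as vectors over $\FF_p$. Accordingly, we speak of \emph{independent} subsets and \emph{bases} $I\subset\{1,\dots,r\}$. For a basis $I$ we put
\[J(I):=\{j\notin I\ :\ \chi_j|_Z\ne1\text{ and }V_j\ne0\}.\]

\begin{prop}\label{orbit}
Let $P$ act on a torus $T$ with representation $V_1\oplus\dots\oplus V_r$. Then there are a basis $I$ and a $Z$-orbit in $T$ with at most $p^{a/2}$ points, where $a:=\sum_{j\in J(I)}a_j$.
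\end{prop}

\begin{proof}
Let $L$ be the lattice of $T$, and let $L_j$ be its projection to $V_j$. For a set $J$ of indices, let $T_J$ be the quotient torus with representation $V_J:=\bigoplus_{j\in J}V_j$.

The $\chi_j$ restrict to a basis of the dual of $\{g\in P:g^p=1\}$. Hence there are $u_j\in P$ with $\chi_j(u_j)=\zeta_p$ and $\chi_k(u_j)=1$ for $k\ne j$. In particular,
\begin{equation}\label{eq:glue}
(\zeta_p-1)L_j=(u_j-1)L\subset L.
\end{equation}
Using the $u_j$, we can write each $z\in Z$ as $z=g^p$ with $\chi_j(g)\ne1$ for all $j$. Call any lift $\gamma$ of such a $g$ a \emph{root} of $z$. A root has a unique fixed point $c_j(\gamma)$ in each $(V_j)_\RR$. The lift $\gamma^p$ of $z$ fixes $c_j(\gamma)$, and it is the identity on $(V_j)_\RR$ whenever $\chi_j(z)=1$.

\medskip
\underline{Step 1:} If $J$ is independent, then $Z$ has a fixed point on $T_J$.

For $j\in J$, choose $z_j\in Z$ on which $\chi_j$ is the only non-trivial character among those indexed by $J$. Let $\gamma_j$ be a root of $z_j$. The point $(c_j(\gamma_j))_{j\in J}$ is fixed by all $\gamma_j^p$. The common kernel in $Z$ of the $\chi_j$, $j\in J$, acts trivially on $T_J$. Together with the $z_j$, it generates $Z$.

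\medskip
\underline{Step 2:} The assertion holds for every basis $I$ such that $J:=J(I)$ is independent.

By Step 1, there is $x_J\in(V_J)_\RR$ whose image in $T_J$ is fixed by $Z$. Let $(z_k)_{k\in I}$ be the basis of $Z$ dual to $I$, and choose roots $\gamma_k$ of the $z_k$. Then
\[b_k:=\gamma_k^p(x_J)-x_J\]
lies in the projection of $L$ to $V_J$. Extend $x_J$ to a point $x$ by taking the coordinate $c_k(\gamma_k)$ for $k\in I$, and arbitrary coordinates outside $I\cup J$. Then $\gamma_k^p(x)=x+b_k$ for all $k\in I$. By \eqref{eq:glue}, the $Z$-orbit of $x$ in $T$ is contained in $x$ plus the image of
\[F:=\bigoplus_{j\in J}L_j/(\zeta_p-1)L_j .\]
This group has order $p^{a/(p-1)}$, which settles the case of odd $p$.

Let $p=2$. Now $Z$ acts trivially on $F$. It suffices to choose the roots so that the classes of all $b_k$ lie in a subspace $U\subset F$ of dimension at most $a/2$.

For $j\in J$, the character $\chi_j$ takes the value $i$, so $L_j$ is a $\ZZ[i]$-module. Put $\varpi:=1+i$ and $\bar F:=F/\varpi F$. This space has dimension $a/2$, and multiplication by $\varpi$ identifies it with $\varpi F$. Let $C$ be the image of $L$ in $\bar F$. Choose a complement $K$ of $C$ in $\bar F$ and a linear section $\sigma\colon\bar F\to F$, both compatible with the direct sum over $j\in J$. We take
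\[U:=\sigma(C)+\varpi K .\]

Fix $k\in I$. For a vector $v$, let $v^*$ arise from $v$ by setting the components with $\chi_j(z_k)=1$ equal to zero. We have $b_k=b_k^*$ and $\bar b_k\in C$. Hence $b_k=\sigma(\bar b_k)+\varpi y$ in $F$, with $y=y^*\in\bar F$. Write $y=\bar\ell+y'$ with $\ell\in L$ and $y'\in K$. Then $y=\bar\ell^{\,*}+y'^*$, and $y'^*\in K$.

Compose $\gamma_k$ with the translation by $\ell$. If $g_k\in P$ is the image of $\gamma_k$, this adds the $V_J$-component of $(1+g_k)\ell$ to $b_k$. Since $\chi_j(g_k)=-1$ for $\chi_j(z_k)=1$ and $\chi_j(g_k)=\pm i$ otherwise, the class of that component in $F$ is $\varpi\bar\ell^{\,*}$. The new $b_k$ is therefore $\sigma(\bar b_k)+\varpi y'^*\in U$.

\medskip
\underline{Step 3:} The general case follows by induction on $|Z|$.

Let $E:=\{j:\chi_j|_Z\ne1,\ V_j\ne0\}$. If $E$ is a union of two independent sets, extend one of them to a basis and apply Step 2. Otherwise, (G2) yields a subset $E_0\subset E$ of rank $\rho\ge1$ with $|E_0|>2\rho$. Let $Z'\subset Z$ be the common kernel of the $\chi_j$, $j\in E_0$. It has index $p^\rho$.

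Take a basis $I'$ and an orbit for $Z'$ as given by induction. Let $I$ be the union of $I'$ and a maximal independent subset of $E_0$. This is a basis for $Z$. The set $J(I)$ contains the set $J(I')$ formed for $Z'$, and more than $\rho$ further elements of $E_0$, each with $a_j\ge2$. This pays for the factor $p^\rho$ by which the orbit may grow.
\end{proof}

\begin{cor}\label{ineq}
Let $P$ act freely on a torus with representation $V_0\oplus V_1\oplus\dots\oplus V_r$, where $V_0$ is any representation of dimension $e$. Then:
\begin{enumerate}
\item[(1)] $e\ge1$;
\item[(2)] $e\ge r-\sum_{j=1}^r a_j/\varphi(q_j)$;
\item[(3)] $e\ge\rk Z-\frac12\sum_{j\in J(I)}a_j$ for some basis $I$.
\end{enumerate}
\end{cor}

\begin{proof}
Consider the quotient torus with representation $V_1\oplus\dots\oplus V_r$. The element $g\ne1$ of Lemma~\ref{number} has $|\det(1-g)|\ne0$ fixed points on it, which proves (1). This number is at most $p^{\sum a_j/\varphi(q_j)}$, and $P$ permutes the fixed points. Lemma~\ref{rank}, applied to the elements of order dividing $p$ in a stabilizer, gives (2). In the same way, Proposition~\ref{orbit} gives (3).
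\end{proof}

\section{The Construction}

We return to an arbitrary non-trivial Abelian group $G$ and to the notation of the introduction. To treat both cases at once, put $\eps:=1$ in the real case and $\eps:=2$ in the complex case. Set
\[\psi(n):=\max\{\eps,\varphi(n)\},\qquad\Psi:=\sum_j\psi(q_j)=\Phi+(\eps-1)s.\]

\begin{defin}
A pair of integers $(\tau,k)$ is \emph{admissible} if $\tau$ is a positive multiple of $\eps$ and
\[0\le k\le s,\qquad\eps k\le\tau+(\eps-1)s,\qquad k\le\sum_{p\text{ odd}}\min\{\tau,r_p\}.\]
\end{defin}

The following construction is modelled on real Bott manifolds and on the Abelian examples in \cite{De}.

\begin{prop}\label{construct}
If $(\tau,k)$ is admissible and $\tau\ge R$, then $G$ acts freely, with faithful representation, on a torus of dimension $\Psi+\tau-\eps k$. For $\eps=2$, the torus is complex and the action is holomorphic.
\end{prop}

\begin{proof}
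For each prime $p$, list the cyclic factors belonging to $p$ by decreasing order. Write $k=\sum_{p\text{ odd}}k_p$ with $0\le k_p\le\min\{\tau,r_p\}$. Match the last $k$ factors for the prime $2$, which have order $2$, with the last $k_p$ factors for the odd primes $p$.

Attach to each unmatched factor $C_q$ a torus of dimension $\psi(q)$ on which it acts by $\zeta_q$. For $q>2$, this is a CM-torus with lattice $\ZZ[\zeta_q]$. For $q=2$, it is a circle or an elliptic curve. Attach to each matched pair $C_2\times C_q$ the CM-torus of $C_q$, with $C_2$ acting by $-1$. Let $T$ be the product of all these tori and of $(\RR/\ZZ)^\tau$, on which $G$ acts trivially. It has the stated dimension, and the linear action is faithful.

We now add translations. Fix $p$ and form a list of \emph{slots}. It begins with the $\tau$ coordinate circles. Then we go through the unmatched factors $C_q$ for $p$ in their order. Each contributes the $\psi(q)/\varphi(q)$ factors $C_p$ of the group of fixed points on its torus. By admissibility, there are at least $r_p$ slots.

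Let the $j$-th cyclic factor for $p$ act in addition by faithful translations in the $j$-th slot. This is possible, because $\tau\ge R_p$ ensures that the factors of order greater than $p$ receive circles. The slots are fixed by the linear action of $G$, so we obtain an action.

Let $g$ have order $p$, and let its first non-trivial component be the $j$-th one. As $\tau\ge1$, the $j$-th slot lies in $(\RR/\ZZ)^\tau$ or in the torus of an earlier factor. On that torus $g$ acts as a non-zero translation.
\end{proof}

\section{The Classification}

\begin{prop}\label{necessary}
Let $G$ act freely, with faithful representation $V$, on a torus. For $\eps=2$, assume that the action is holomorphic. Then $\dim V\ge\Psi+\tau-\eps k$ for some admissible pair $(\tau,k)$, with $\tau\ge R$ if $\eps=1$ and $\tau\ge R^-$ if $\eps=2$.
\end{prop}

\begin{proof}
\underline{Step 1:} We define $\tau$ and $k$.

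Decompose $V$ into irreducible rational representations. If $\eps=2$, those of degree $1$ have even multiplicity, and we group them into isomorphic pairs. Call the resulting summands \emph{blocks}. A block is given by a character of some order $n$, and its dimension is $\psi(n)$. Call it \emph{$p$-pure} if $n$ is a power of $p$, allowing $n=1$.

For each prime $p$ dividing $|G|$, choose a set $B_p$ of $r_p$ blocks whose characters restrict to generators of the character group of the $p$-Sylow subgroup $P$. Number these restrictions $\chi_j$ as in Lemma~\ref{number}, so that their orders $n_j$ and the invariants $q_j$ of $P$ satisfy $n_j\ge q_j$. Put
\[\xi_p:=\sum_{j=1}^{r_p}\big(\psi(n_j)-\psi(q_j)\big)\ge0.\]
Let $e_p$ be the total dimension of the $p$-pure blocks outside $B_p$, and let $e_0:=\dim V^G$. We define
\[\tau:=e_0+\sum_p(e_p-e_0+\xi_p).\]
This is a multiple of $\eps$, and $\tau\ge e_p+\xi_p$ for each $p$.

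Call a block \emph{matched} if its order is $\equiv2\pmod4$ and it lies both in $B_2$ and in $B_p$ for some odd $p$. Let $k$ be the number of matched blocks.

A product of integers $\ge2$ is at least their sum. Hence the dimension of a block is at least the sum of the terms $\psi(n_j)$ which it contributes for the various primes, except that a matched block may fall short by $\eps$. Adding up, we obtain $\dim V\ge\Psi+\tau-\eps k$.

\medskip
\underline{Step 2:} The pair $(\tau,k)$ is admissible.

By Lemma~\ref{local}, $P$ acts freely on a torus whose representation is the sum of the $p$-pure blocks. Thus Corollary~\ref{ineq} applies with $e=e_p$. Here $a_j=\psi(n_j)$ if the $j$-th block of $B_p$ is $p$-pure, and $a_j=0$ otherwise. Part (1) gives $\tau\ge1$, and part (2) gives
\[r_p\ \le\ e_p+\sum_{j\text{ pure}}\frac{\psi(n_j)}{\varphi(q_j)}\ \le\ \tau+\sum_{j\text{ pure}}\frac{\psi(q_j)}{\varphi(q_j)}.\]
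Matched blocks are not pure. For odd $p$, it follows that $B_p$ contains at most $\min\{\tau,r_p\}$ of them. For $p=2$, the matched blocks have $q_j=2$. Therefore $k\le s$, and $r_2\le\tau+(r_2-k)+(\eps-1)(s-k)$. These are the required inequalities.

\medskip
\underline{Step 3:} We bound $\tau$ from below.

Let $q:=p$. If $\eps=p=2$, we also allow $q:=4$. In each case $\psi(q)=\psi(p)$. Let $P_1\subset P$ be the product of the cyclic factors of order greater than $q$, and put $Z:=\{g\in P_1:g^p=1\}$. Take $I$ as in Corollary~\ref{ineq}(3).

The $\chi_j$ with $j\in I$ restrict to a minimal generating set of the character group of $P_1$. By Lemma~\ref{number}, their orders dominate the invariants of $P_1$. Consequently,
\[\xi_p\ge\sum_{j\notin I}\big(\psi(n_j)-\psi(q)\big),\]
and all terms of this sum are non-negative. For $j\in J(I)$ we have $n_j\ge pq$, since $Z$ consists of $q$-th powers.

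Unless $\eps=q=2$, we have $\psi(pq)\ge2\psi(q)$. The term of each $j\in J(I)$ is then at least $a_j/2$, and we obtain
\[\tau\ge e_p+\xi_p\ge\rk Z.\]
This means $\tau\ge R_p$ for $q=p$, and $\tau\ge R_2-s'$ for $q=4$. If $\eps=q=2$, the term of $j\in J(I)$ is at least $a_j/2-1$, and $|J(I)|\le s$. Hence $\tau\ge R_2-s$.
\end{proof}

\begin{proof}[Proof of Main Theorems~\ref{main2} and~\ref{main3}]
Let $\eps=1$. By Propositions~\ref{construct} and~\ref{necessary}, $d(G)-\Phi$ is the minimum of $\tau-k$ over the admissible pairs with $\tau\ge R$. Every such pair has $k\le\min\{\tau,s,o\}$, and $(R,\min\{R,s,o\})$ is admissible. This proves Main Theorem~\ref{main2}. For $\eps=2$, write $\tau=2t$ and halve all dimensions to obtain Main Theorem~\ref{main3}.
\end{proof}

\section{An Exceptional Example}

\begin{prop}\label{exotic}
The group $G=C_4^7\times C_2^{12}$ is hyperelliptic in dimension $22$, although $h(R)=23$.
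\end{prop}

\begin{proof}
We write $G$ additively, with coordinates $x_1,y_1,y_1',x_2,y_2,y_2',x_3\in\ZZ/4$ and $\sigma,\eta_1,\dots,\eta_{11}\in\ZZ/2$. A bar denotes reduction modulo $2$. For linear forms $\beta,\nu$ on $G/2G$ and $\chi\colon G\to\ZZ/4$, define the $G$-tori
\begin{align*}
S(\beta,\nu)&:=\RR/\ZZ,&g(v)&=(-1)^{\beta(g)}v+\nu(g)/2,\\
E(\chi,\nu)&:=\CC/\ZZ[i],&g(v)&=i^{\chi(g)}v+\nu(g)(1+i)/2 .
\end{align*}
Lifting to the double covers $\RR/2\ZZ$ and $\CC/(1+i)\ZZ[i]$ gives central extensions of $G/2G$ by $C_2$. In the second case, one divides by the central element $v\mapsto-v$. Such an extension is determined by its squaring map, a quadratic form. Here the forms are $\nu(\nu+\beta)$ and $\bar\chi\nu$, respectively.

Let $(a,b)$ run over the four pairs $(\bar x_j,\bar y_j)$ and $(\bar x_j,\bar y_j')$, $j=1,2$. Let $T_0$ be the product of the following tori:
\begin{itemize}
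\item $S(0,\sigma)$, and a circle on which $G$ translates by $x_3/4$;
\item $E(x_3,\eta_1)$, and $S(\eta_k,\eta_{2k})\times S(\eta_k,\eta_{2k+1})$ for $1\le k\le5$;
\item $S(\sigma,\bar x_1)\times S(\sigma,\bar x_2)$, and $S(a,b+\sigma)$ for each pair $(a,b)$;
\item for each pair $(a,b)$, three curves $E(\chi_1,b)$, $E(\chi_2,a)$, $E(\chi_3,a)$ with $\bar\chi_1=a$, $\bar\chi_2=b$ and $\bar\chi_3=a+b$.
\end{itemize}
Six of the last twelve characters are taken to be $x_j,y_j,y_j'$. The other six are $x_j$, $x_j+y_j$, $x_j+y_j'$, each modified by a different one of $2\eta_6,\dots,2\eta_{11}$. The representation is then faithful. The circles come in pairs with equal linear parts, so $T_0$ is a complex torus of dimension $22$.

Let $\Gamma_0$ be the group of lifts. The forms of $S(0,\sigma)$, $S(\sigma,a)$ and $S(a,b+\sigma)$ add up to $a^2+ab+b^2$. Adding the form of one of the three curves gives $\ell^2$, where $\ell=a+b$, $a+b$ and $b$, respectively. The Baer sum of the four extensions therefore yields a homomorphism $\mu\colon\Gamma_0\to\ZZ/4$ with $\bar\mu=\ell$. Choose also $\lambda\colon G\to\ZZ/4$ with $\bar\lambda=\ell$.

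Let $\Gamma\subset\Gamma_0$ be defined by the twelve equations $\mu=\lambda$. The homomorphisms $\mu-\lambda$ take values in $2\ZZ/4$. Their restrictions to the lattice are independent, since each involves a curve of its own. Thus $\Gamma$ maps onto $G$, and it defines an action of $G$ on a finite cover $T$ of $T_0$.

Suppose that an involution $z\in G$ has a fixed point on $T$, and hence on $T_0$. The first two items of the list show successively that $\sigma,x_3,\eta_1,\dots,\eta_{11}$ vanish on $z$. So $z=2g$ with $(a(g),b(g))\ne(0,0)$ for some pair $(a,b)$. One of the three curves of this pair has $\chi(z)=0$, and for this curve $\ell(g)=1$. A lift of $z$ of finite order acts trivially on the universal covers of the four tori involved. It thus has $\mu=0$ and $\lambda=2$, so it does not lie in $\Gamma$. This is a contradiction.
\end{proof}

\chapter{The Simple Sections of a Holonomy Group}\label{ch:lower}

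We prove the first inequality of Main Theorem~\ref{main1}. Brauer trees were applied to flat manifolds by Plesken \cite{Pl} and Hiss--Szczepa\'nski \cite{HS}. We need such an argument for sections, and the class of holonomy groups in a fixed dimension is not evidently closed under quotients. We bridge this gap by passing to a minimal extension, as Feit and Tits \cite{FT} did for linear groups.

\begin{prop}\label{section}
Let $S$ be a section of $G$, and let $p$ be a prime dividing $|S|$. Then there is a simple $\FF_pS$-module $M$ with $H^2(S,M)\ne0$ and $\dim M\le3\,d(G)$.
\end{prop}

\begin{proof}
Take a free action with faithful lattice $L$ of rank $d=d(G)$. Restricting it to a subgroup, we may assume that $S$ is a quotient of $G$. Put $\tilde G:=\Gamma/pL$. For $C\subset G$ of order $p$, the map $H^2(C,L)\to H^2(C,L/pL)$ is injective, because $p$ kills $H^2(C,L)$. Hence every element of order $p$ of $\tilde G$ lies in $L/pL$.

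Let $H\subset\tilde G$ be minimal among the subgroups mapping onto $S$, and let $N$ be the kernel of $H\to S$. Then $N$ lies in the Frattini subgroup of $H$, so it is nilpotent. The group $H$ has an element of order $p$, which must lie in $N$. Therefore $N/N^p[N,N]$ is a non-zero $\FF_pS$-module.

Let $M=N/N_1$ be a simple quotient of it. By minimality, the extension $H/N_1$ of $S$ by $M$ does not split. Finally, $|M|$ divides $|\tilde G|=p^d|G|$, so $\dim M\le3d$ by (G1).
\end{proof}

\begin{lemma}\label{D2}
In the situation of {\rm(G7)}, we have $\dim D_2\ge3^b/2$ for $\Sym(3b)$, and $\dim D_2\ge q^{2b^2}/2$ for $\GL_{3b}(q)$.
\end{lemma}

\begin{proof}
The hook formula and the inequality $[b+1]\le2q[b]$ give
\[\frac{\chi_2(1)}{\chi_1(1)}=\frac{q^2[b]^2[2b]}{[b+1]^2}\ge\frac{[2b]}4\ge2 .\]
Consequently,
\[\dim D_2\ge\chi_1(1)=\frac{q^b[b+1]}{[2b+1]}\prod_{j=1}^b\frac{[2b+j]}{[j]} .\]
The first factor is at least $1/2$. Each of the other $b$ factors is at least $3$ if $q=1$, and at least $q^{2b}$ in general.
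\end{proof}

\begin{proof}[Proof of the lower bound in Main Theorem~\ref{main1}]
Clearly $d:=d(G)\ge m(G)$. Let $S$ be a non-Abelian simple section of $G$. Since $d\ge2$, it suffices to bound $w(S)$ by a fixed polynomial in $d$, and we may ignore finitely many groups $S$. By the classification, three cases remain.

\medskip
\underline{$S=A_k$ with $k\ge30$.} By Bertrand's postulate, there is a prime $p=2b+1$ with $k/3<p\le2k/3$. Apply Proposition~\ref{section} to $A_{3b}\subset A_k$, and induce $M$ to $\Sym(3b)$. By Shapiro's lemma, the induced module has non-zero $H^2$, so it has the composition factor $D_2$. Thus $6d\ge3^b/2$, where $b>(k-3)/6$.

\medskip
\underline{$S$ is of Lie type with $\ell\ge24$.} Put $b:=\lfloor\ell/6\rfloor$. By (G3), $q$ has order $2b+1$ modulo some prime $p$. Apply Proposition~\ref{section} to the section $\PSL_{3b}(q)$. Induce $M$ to $\PGL_{3b}(q)$, which multiplies its dimension by at most $q$, and inflate it to $\GL_{3b}(q)$. As $p\nmid q-1$, the resulting module still has non-zero $H^2$. Thus $3dq\ge q^{2b^2}/2$, whereas $|S|\le q^{4\ell^2}$.

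\medskip
\underline{$S$ is of Lie type with $\ell<24$.} By (G6), some prime divisor $p$ of $|S|$ divides neither $q$ nor the order of the Schur multiplier. Then $H^2(S,\FF_p)=0$, so the module $M$ of Proposition~\ref{section} is non-trivial. Thus $3d\ge(q-1)/2$, whereas $|S|$ is at most a fixed power of $q$.
\end{proof}

\chapter{Free Actions in Polynomial Dimension}\label{ch:upper}

We say that an action of $G$ on a torus \emph{frees} a subset of $G$ if no non-trivial element of that subset has a fixed point. Let $f(G)$ be the least dimension of a torus on which $G$ acts freely, with translations allowed. Taking the product with a faithful linear action shows that
\begin{equation}\label{eq:df}
d(G)\le f(G)+m(G).
\end{equation}
We use the following elementary rules. The third is the classical induction construction, see \cite[Ch.~III]{Ch}.
\begin{itemize}
\item We have $f(H)\le f(G)$ for $H\subset G$, and $f(G_1\times G_2)\le f(G_1)+f(G_2)$. If an action of $G$ in dimension $e$ frees a normal subgroup $N$, then $f(G)\le e+f(G/N)$.
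\item If $H$ acts freely on $T$, then the action of $H\wr\Sym(b)$ on $T^b$ frees $H^b$. Hence $f(H\wr K)\le bf(H)+f(K)$ for $K\subset\Sym(b)$.
\item If $H\subset G$ acts on $T$, then $G$ acts on the torus of $H$-equivariant maps $G\to T$. It has dimension $[G:H]\dim T$, and it frees all conjugates of the elements freed by $T$.
\end{itemize}

\section{Automorphism Groups of Simple Groups}

\begin{lemma}\label{simple}
Every non-Abelian simple group $S$ satisfies $f(\Aut(S))\le w(S)^4$.
\end{lemma}

\begin{proof}
Inducing a rotation of the circle from each subgroup of prime order gives $f(H)\le|H|^2$ for any finite group $H$. By (G5), this settles the non-alternating groups. It also settles $A_6$, since $1440^2<2^{24}$. It remains to show that $f(\Sym(k))\le k^22^k$.

For an odd prime $p$, let $X_p$ be the set of families $(x_{uv})_{u\ne v\in\ZZ/p}$ in $\RR/\ZZ$ with
\[x_{uv}=-x_{vu}\qquad\text{and}\qquad\sum_vx_{uv}=\frac1p\quad\text{for all }u.\]
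The entries with $0<u<v<p$ can be chosen freely and determine the others. So $X_p$ is a torus of dimension less than $p^2$, on which $\Sym(p)$ acts. A point fixed by the cycle $u\mapsto u+1$ would satisfy $x_{0,v}=-x_{0,-v}$, and hence $\sum_vx_{0v}=0$. Thus $X_p$ frees the $p$-cycles. For $p=2$, let $X_2$ be a circle with a rotation of order $2$.

Induce $X_p$ from $\Sym(p)\times\Sym(k-p)$ to $\Sym(k)$. This frees all elements of order $p$. The product over all primes $p\le k$ has dimension at most $\sum_p\binom kp p^2\le k^22^k$.
\end{proof}

From now on we fix $B\ge1$. We consider only groups such that $f(\Aut(S))\le B$ for all of their non-Abelian simple sections $S$. This class is closed under taking sections.

\section{Permutation Groups}

Suppose that $G\subset\Aut(S_1\times\dots\times S_t)$, where the $S_j$ are non-Abelian simple groups with $f(\Aut(S_j))\le B$. Let $K\subset\Sym(t)$ be the group induced by $G$ on the factors. The automorphism group is a product of wreath products, and so
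\begin{equation}\label{eq:semisimple}
f(G)\le tB+f(K).
\end{equation}

\begin{prop}\label{perm}
If $G\subset\Sym(a)$, then $f(G)\le Ba(a-1)$.
\end{prop}

\begin{proof}
We use induction on $a$. The case $a=1$ and the intransitive case are clear. If $G$ is imprimitive, then $G\subset H\wr K$ for sections $H\subset\Sym(a_1)$ and $K\subset\Sym(b)$ of $G$, where $a=a_1b$ and $a_1,b<a$. It suffices to note that $ba_1(a_1-1)+b(b-1)\le a(a-1)$.

Let $G$ be primitive. If $G$ has an Abelian normal subgroup $N\ne1$, then $|N|=a$ and $G=N\rtimes G_0$ with $G_0\subset\Sym(a-1)$. Take one unit circle for each non-trivial character $\chi$ of $N$. Let $N$ rotate it by $\chi$, and let $G_0$ permute the circles. This frees $N$, so $f(G)\le(a-1)+B(a-1)(a-2)$.

Otherwise, $G$ acts faithfully on its socle $S_1\times\dots\times S_t$. Here $t\le a-1$, because $2^t$ divides $a!$. By \eqref{eq:semisimple} and induction, $f(G)\le Bt^2$.
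\end{proof}

\section{Linear Groups}

The main difficulty for linear groups is to free the scalars. Induction from a subgroup can be far too expensive. Instead, we let the group act on an affine space of sections.

\begin{prop}\label{scalar}
Let $G\subset\GL_a(\QQ)$ be finite. Let $\langle z\rangle$ be a normal subgroup of prime order $p$ such that $z-1$ is invertible. Then $z$ is freed by an action of $G$ in dimension at most $a^2$ if $p$ is odd, and at most $a^4$ if $p=2$.
\end{prop}

\begin{proof}
Suppose that $G$ acts affinely on a torsor $\Sigma$ under a finite module $N$, and that $N$ embeds equivariantly into a torus $T$ with a linear action of $G$. Then $G$ acts affinely on the torus $\Sigma\times_NT$. This action frees $z$, provided that $z$ acts trivially on $T$ and as a non-zero translation on $\Sigma$. We construct such data from a $G$-stable lattice $\Lambda\subset\QQ^a$.

\medskip
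\underline{$p$ is odd.} The lattice $\Lambda$ is a projective module over $\mathcal O:=\ZZ[z]\cong\ZZ[\zeta_p]$, and $G$ acts semilinearly. Put $\pi:=z-1$. Since $p\in\pi^2\mathcal O$, the quotient $\Lambda/\pi^2\Lambda$ is a vector space over $\FF_p$. Let $\Sigma$ be the set of $\FF_p$-linear sections of $\Lambda/\pi^2\Lambda\to\Lambda/\pi\Lambda$. The group $G$ acts on it by conjugation. It is a torsor under
\[N=\Hom(\Lambda/\pi\Lambda,\ \pi\Lambda/\pi^2\Lambda)=L/\pi L,\qquad L:=\Hom_{\mathcal O}(\Lambda,\pi\Lambda).\]
The element $z$ acts trivially on $L$, and it sends a section $s$ to $zs=s+\pi s$. This is the translation by the non-zero map given by multiplication by $\pi$. Take $T:=L_\RR/\pi L$.

\medskip
\underline{$p=2$.} Here $z=-1$. Put $\bar\Lambda:=\Lambda/2\Lambda$. Call a map $s$ \emph{quadratic} if $s(x+y)-s(x)-s(y)$ is biadditive. Let $\Sigma$ be the set of quadratic sections of $\Lambda/4\Lambda\to\bar\Lambda$. It is non-empty: choose a basis and lift each coordinate to $0$ or $1$. The group $G$ acts on $\Sigma$ by conjugation.

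Identifying $2\Lambda/4\Lambda$ with $\bar\Lambda$, we see that $\Sigma$ is a torsor under the module $N=S^2\bar\Lambda^*\otimes\bar\Lambda$ of quadratic maps $\bar\Lambda\to\bar\Lambda$. The element $z$ sends $s$ to $-s=s+2s$. This is the translation by the identity map of $\bar\Lambda$.

Squaring embeds $\bar\Lambda$ equivariantly into $S^2\bar\Lambda$. Hence $N$ embeds into $L/2L$ for $L:=S^2\Lambda^*\otimes S^2\Lambda$, and $z$ acts trivially on $L$. Take $T:=L_\RR/2L$.
\end{proof}

\begin{prop}\label{linear}
If $G\subset\GL_a(\QQ)$, then $f(G)\le7Ba^4$.
\end{prop}

\begin{proof}
We use induction on $a$. The reducible case is clear. If $V=\QQ^a$ is irreducible but imprimitive, then $G\subset H\wr K$ for sections $H\subset\GL_{a/b}(\QQ)$ and $K\subset\Sym(b)$ with $b\ge2$. By Proposition~\ref{perm},
\[f(G)\le7Bb(a/b)^4+Bb^2\le7Ba^4.\]

Now let $V$ be primitive, and let $Z$ be a maximal Abelian normal subgroup of $G$. By Clifford's theorem, $Z$ spans a field $\Bbbk\subset\End(V)$. Hence $Z$ is cyclic, and $|Z|\le2\varphi(|Z|)^2=2[\Bbbk:\QQ]^2$. At most $a$ odd primes divide $|Z|$. Proposition~\ref{scalar} therefore frees $Z$ in dimension at most $2a^4$.

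Let $F$ and $E$ be the Fitting subgroup and the layer of the centralizer of $Z$. By maximality, $Z(F)=Z$. Write $E/Z(E)=S_1\times\dots\times S_t$. By (G4), conjugation gives an embedding
\[G/Z\ \subset\ \Sym(|F|)\times\Aut(S_1\times\dots\times S_t).\]
The components of $E$ are non-Abelian and commute with each other. Adjoining them one at a time thus gives a strictly increasing chain of subalgebras of $\End(V)$, so $t\le a^2$.

We claim that $|F|\le2a^2$. If $F$ had class at least $3$, the last but one non-trivial term of its lower central series would be Abelian and normal in $G$. It centralizes $Z$, so it would lie in $Z=Z(F)$, which is absurd. Thus every $x\in F\setminus Z$ is conjugate in $F$ to $zx$ for some $1\ne z\in Z$, and the trace of $x$ over $\Bbbk$ vanishes. Representatives of $F/Z$ are therefore linearly independent in $\End_\Bbbk(V)$. This gives $[F:Z]\le a^2/[\Bbbk:\QQ]^2$ and proves the claim.

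By Proposition~\ref{perm} and \eqref{eq:semisimple}, we conclude that $f(G)\le2a^4+B|F|^2+Bt^2\le7Ba^4$.
\end{proof}

\begin{proof}[Proof of the upper bound in Main Theorem~\ref{main1}]
By Lemma~\ref{simple}, we may take $B=W(G)^4$. Now combine \eqref{eq:df} with Proposition~\ref{linear} for $a=m(G)$.
\end{proof}

\chapter{Final Remarks and Open Questions}\label{ch:final}

Two questions are left open by our results.
\begin{enumerate}
\item What is $n(C_4^r\times C_2^s)$? By Main Theorem~\ref{main3} and Proposition~\ref{exotic},
\[n(C_4^7\times C_2^{12})<n(C_4^7)+12.\]
The reason is that a factor $C_2$ can be represented by a character of order $4$ at no extra cost in complex dimension. In the real case this costs one dimension, and Proposition~\ref{orbit} shows that it gains at most one.
\item For solvable groups, Main Theorem~\ref{main1} gives $m(G)\le d(G)\le8\,m(G)^4$. Is it true that $d(G)\le m(G)^{1+o(1)}$ for these groups?
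\end{enumerate}

\end{document}
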